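\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\acc}{{\rm m\,s^{-2}}}
\newcommand{\sens}{{\rm m\,s^{-2}/\sqrt{Hz}}}
\newcommand{\kT}{k_{\rm B}T}

\begin{document}

\title{Exact phase shift and optimal form factor of a SQUID-based accelerometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matter-wave interferometers are precise inertial sensors, and it has been proposed that a superconducting quantum interference device (SQUID) could play the same role on a chip, its Cooper pairs acquiring a phase $\delta\phi=fa/I$ under an acceleration $a$ at bias current $I$. That law was obtained without Coulomb screening or lattice motion. Here, we derive the phase with both included, for any geometry and any pairing mechanism. The form factor $f$ obeys a sum rule: its average is $2e/\hbar$ times the mass moment displaced when the current is switched from one arm to the other. The phase due to electron inertia is at most $(2m_ea/\hbar)\sqrt{L\alpha}$, where $L$ is the loop inductance and $\alpha$ the electric polarizability. For the proposed device, this is thirteen orders of magnitude below the published value. The law $fa/I$ can nevertheless be realized if the current displaces atoms. We give a three-wire SQUID that obeys it and attains the largest form factor allowed by its moving mass and stroke. With a 1~g load, its projected white noise is $3\times10^{-12}~\sens$, against $4.6\times10^{-10}~\sens$ in the original proposal.
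\end{abstract}

\maketitle

Interference of massive particles converts an acceleration into a phase. Since the first experiments with neutrons and cold atoms,\cite{COW,Kasevich} it has become a reference method in gravimetry, but the apparatus remains bulky. Superconducting circuits are an attractive alternative because they keep electrons coherent over macroscopic distances in a solid. They already serve in very quiet instruments where a superconducting quantum interference device (SQUID) reads out a proof mass,\cite{Paik,Chan,Goodkind,Moody} and in chip-scale sensors where part of the SQUID loop is a vibrating beam.\cite{Etaki,Wani}

Khomchenko, Navez and Ouerdane\cite{KNO} proposed to remove the proof mass and use the inertia of the Cooper pairs themselves. They obtained a phase shift $\delta\phi=fa/I$, with $f\simeq5\times10^{-2}$~A/($\acc$) for a centimeter-long loop, and predicted a sensitivity of $4.6\times10^{-10}~\sens$. They left open whether screening spoils the effect. Older work suggests that it does. In a conductor, the inertial force on the electrons is balanced by an electric field $m_ea/e$,\cite{Schiff,DeWitt} and compression of the lattice adds a larger field.\cite{Dessler,Herring} The total electrochemical potential stays uniform, as Josephson experiments confirm.\cite{Jain,Fischer} These results, however, do not give the phase of a current-carrying loop, which is not zero. Nor do they say how large it can be made by design.

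Here, we answer both questions. We obtain an exact expression for the phase, valid for any geometry and any superconductor, together with a sum rule for the form factor. We then bound the contribution of electron inertia by two measurable quantities. The bound excludes the mechanism of Ref.~\onlinecite{KNO} as a route to the predicted sensitivity. The sum rule also shows how to recover the law $fa/I$ with a much larger $f$, and we construct a SQUID that attains the optimum.

We begin with the general relations and apply them to the electrons. Next, we solve the optimal geometry and compare sensitivities. Last, we solve the Gross-Pitaevskii model with screening, which contains the formula of Ref.~\onlinecite{KNO} as a limit and shows why that limit is not reached.

Consider a dc SQUID held in a case that has acceleration $a$ along the $y$-axis. The arms, labeled $\pm$, carry currents $I_\pm=I/2\pm J$, where $J$ is the circulating current. Let $\phi_\pm$ be the condensate phase accumulated along each arm, including the magnetic contribution. We set $\Phi_\pm=\hbar\phi_\pm/2e$ and $\Phi=\Phi_+-\Phi_-$. Fluxoid quantization ties the junction phases $\gamma_\pm$ to $\Phi$ through $\gamma_+-\gamma_-+2e\Phi/\hbar\in2\pi\mathbb{Z}$. The quantity
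\begin{equation}
\delta\phi=\frac{2e}{\hbar}\left[\Phi(I,J,a)-\Phi(I,J,0)\right]
\label{eq:def}
\end{equation}
therefore acts on the junctions like an applied flux. We define the form factor as $f=I\,\partial_a\delta\phi$ at $a=0$.

In the frame of the case, the acceleration enters the nonrelativistic Hamiltonian only through the term $aD$. Here $D=\sum_im_iy_i$ is the mass moment of all electrons and nuclei. We assume that the circuit outside the junctions is in stable or metastable equilibrium at the given currents. Its free energy is then
\begin{equation}
G=\min_x\left[F(x)-I_+\Phi_+(x)-I_-\Phi_-(x)+aD(x)\right].
\label{eq:G}
\end{equation}
The variable $x$ runs over the states of the electrons, lattice and electromagnetic field, restricted to a neighborhood of the working state if the latter is metastable. The states may be density matrices or the fields of a phenomenological theory. The source-free part $F$ contains all interactions, and we never need its form. We take $G(I,J,a)$ to be twice continuously differentiable.

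Differentiating at the minimum gives $\partial_JG=-\Phi$ and $\partial_aG=D$. Equality of the mixed derivatives then yields
\begin{equation}
\frac{\partial\,\delta\phi}{\partial a}=-\frac{2e}{\hbar}\,\frac{\partial D}{\partial J}.
\label{eq:rec}
\end{equation}
A SQUID thus responds to acceleration exactly to the extent that its circulating current moves mass. This is the magnetic counterpart of the reciprocity used by Schiff and Barnhill and by Herring for a test charge near a metal.\cite{Schiff,Herring} Integration over $J$ gives the sum rule
\begin{equation}
\frac1I\int_{-I/2}^{I/2}f\,{\rm d}J=\frac{2e}{\hbar}\,(D_--D_+),
\label{eq:sum}
\end{equation}
where $D_\pm$ is the mass moment when the whole current flows through arm $\pm$.

Stability gives a second constraint. Being a minimum of affine functions of $(J,a)$, $G$ is concave. Its Hessian has diagonal elements $-L$ and $-\chi$, where $L=\partial_J\Phi$ is the loop inductance and $\chi=-\partial_aD$. The determinant is nonnegative, so
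\begin{equation}
\left|\frac{\partial\,\delta\phi}{\partial a}\right|\le\frac{2e}{\hbar}\sqrt{L\chi}.
\label{eq:stab}
\end{equation}
In transducer language, the coupling coefficient cannot exceed one. The junctions may also be included in $F$ if they are in the zero-voltage state, in which case $L$ includes their inductance.

To isolate the inertia of the electrons, let the nuclei have masses $M_k$, charges $Z_ke$ and coordinates $Y_k$. Let $P$ be the total electric dipole moment along $y$. We have the operator identity
\begin{equation}
D=-\frac{m_e}{e}P+\sum_k(M_k+Z_km_e)Y_k .
\label{eq:split}
\end{equation}
Accordingly, $\delta\phi=\delta\phi_{\rm el}+\delta\phi_{\rm at}$ to first order in $a$. By Eq.~\eqref{eq:rec}, the second term requires that the current displace whole atoms. The first term is the only one present if the atoms keep their mean positions, as in Ref.~\onlinecite{KNO}. It equals the response to a uniform electric field $E=m_ea/e$. Applying the concavity argument to this field gives Eq.~\eqref{eq:stab} with $\chi=(m_e/e)^2\alpha$, that is,
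\begin{equation}
|\delta\phi_{\rm el}|\le\frac{2m_e|a|}{\hbar}\sqrt{L\alpha},
\label{eq:el}
\end{equation}
where $\alpha=\partial P/\partial E$ is the polarizability of the device at fixed currents. The lattice was not frozen in this derivation, and no theory of pairing was used.

The device of Ref.~\onlinecite{KNO} has $L\simeq1$~nH and $I=1~\mu$A, so its predicted response is $5\times10^4$~rad/($\acc$). By Eq.~\eqref{eq:el}, this requires $\alpha\ge8\times10^9$~F\,m$^2$, the polarizability of a metal sphere of radius 4000~km. In contrast, a device with positive charge compressibility that fits in a ball of radius $r_0$ has\cite{SM}
\begin{equation}
\alpha\le\alpha_0=4\pi\varepsilon_0r_0^3 .
\label{eq:alpha}
\end{equation}
For $r_0=1$~cm, the response is thus at most $6\times10^{-9}$~rad/($\acc$). Allowing $r_0=1$~m to include the leads gains only three orders of magnitude.

A tuned circuit, such as a Cooper-pair box at degeneracy, can violate Eq.~\eqref{eq:alpha}, but only over a narrow range of ambient field. Suppose that the mean field of the device's own charges stays below $E_{\rm max}$ on the enclosing sphere. Then, along any stable branch and for any material,\cite{SM}
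\begin{equation}
\int\alpha\,{\rm d}E\le\tfrac32\,\alpha_0E_{\rm max}.
\label{eq:window}
\end{equation}
Take $r_0=1$~cm and $E_{\rm max}=10^{11}$~V/m, which is more than a solid surface withstands. The predicted response could then survive only within a stray-field window of $2\times10^{-15}$~V/m.

A large response must therefore come from $\delta\phi_{\rm at}$. Suppose that the moving part has mass $M$ and that its center is confined to an interval of length $\Delta Y$. Neglecting the electronic term, $|D_--D_+|\le M\Delta Y$. Since $f$ is continuous in $J$, Eq.~\eqref{eq:sum} implies
\begin{equation}
\min_{|J|\le I/2}|f|\le\frac{2e}{\hbar}M\Delta Y
\label{eq:opt}
\end{equation}
for every geometry. Equality holds if the mass crosses its whole stroke, linearly in $J$, as the current passes from one arm to the other.

Three parallel wires of length $\ell$ and diameter $d$ achieve this. The two arms are fixed at $y=\pm w$, with $d\ll w\ll\ell$. At their far end they join a central wire, which returns the current $I$. This wire carries an insulating load and has total mass $M$. A flexure of stiffness $k$ lets its position $Y$ vary along $y$ only. Each arm repels the central wire, and with $\Lambda=\mu_0\ell/2\pi$ the force balance reads\cite{SM}
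\begin{equation}
\Lambda I\left(\frac{I_+}{w-Y}-\frac{I_-}{w+Y}\right)+kY+Ma=0 .
\label{eq:force}
\end{equation}
For $k=0$ and $a=0$, the solution is $Y=-2wJ/I$. Equation~\eqref{eq:rec} with $D=MY$ then gives, for small $a$,
\begin{equation}
\delta\phi=f_M\frac aI,\qquad f_M=\frac{2e}{\hbar}\,2Mw,
\label{eq:fM}
\end{equation}
for every $|J|<I/2$. The stroke is $\Delta Y=2w$, so the bound \eqref{eq:opt} is attained in the thin-wire limit and cannot be improved. Equation~\eqref{eq:fM} is the law of Ref.~\onlinecite{KNO}, but it is now carried by neutral matter and is not screened. For a finite stiffness and $J=0$, we find
\begin{equation}
\delta\phi=f_M\frac{aI}{I^2+I_*^2},\qquad I_*^2=\frac{kw^2}{\Lambda},
\label{eq:cross}
\end{equation}
which is largest at $I=I_*$. The large current need not cross the junctions. Each arm can be fed by its own source, with the junction pair bridging the near ends and carrying only the readout bias and $J$.

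We now compare sensitivities for junctions shunted by resistances $R$ at temperature $T$. If the arms follow the junction dynamics adiabatically, Johnson noise imposes\cite{SM}
\begin{equation}
S_a\ge\frac{2\kT L}{R\chi}
\label{eq:floor}
\end{equation}
on the one-sided noise spectral density, for any bias point and any processing of the voltage. With $T=1.2$~K and $R=2~\Omega$, as in Ref.~\onlinecite{KNO}, electron inertia alone cannot give better than $2\times10^3~\sens$.

For the three-wire SQUID, we keep the same $T$, $R$ and loop inductance. We choose $\ell=0.85$~mm, $w=20~\mu$m, $d=4~\mu$m, $M=1$~g and $I=I_*=0.5$~A, which corresponds to $k=0.11$~N/m. The response is then $1.2\times10^8$~rad/($\acc$), half of the limit \eqref{eq:stab}, and the mechanical resonance lies at 2.3~Hz. Below resonance, we estimate the readout and back-action noise together at less than $5\times10^{-13}~\sens$.\cite{SM} Brownian motion dominates and, for a quality factor $Q=10^5$, gives $S_a^{1/2}\simeq3\times10^{-12}~\sens$ (Table~\ref{tab}). The total stays below the figure of Ref.~\onlinecite{KNO} for any $Q\ge5$.

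\begin{table}[b]
\caption{Response in rad/($\acc$) and white noise in $\sens$, for a 1~nH loop with $R=2~\Omega$ at 1.2~K. The bounds use Eq.~\eqref{eq:alpha} with $r_0=1$~cm.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Mechanism & $|\delta\phi/a|$ & $S_a^{1/2}$\\ \hline
Pair inertia, Ref.~\onlinecite{KNO} & $5\times10^{4}$ & $4.6\times10^{-10}$\\
Pair inertia, present bounds & $\le6\times10^{-9}$ & $\ge2\times10^{3}$\\
Three wires, projected & $1.2\times10^{8}$ & $3\times10^{-12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

This sensor belongs to the moving-mass family introduced by Paik,\cite{Paik,Chan} and its noise is a projection for which we claim no record. The gradiometer of Ref.~\onlinecite{Moody} has reached about $4\times10^{-12}~\sens$ in differential mode, while a recent transmon design with a submicrogram beam projects $1.1\times10^{-5}~\sens$.\cite{Wani} The new property of the three-wire geometry is that it saturates Eq.~\eqref{eq:opt}.

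It remains to understand why the semiclassical phase of Ref.~\onlinecite{KNO} is not realized, although it was supported there by a Gross-Pitaevskii analysis. Consider the ring of that work, of radius $R_{\rm s}$, with pairs of mass $m=2m_e$, line density $\rho$ and speed $v=I/4e\rho$. The stationary Gross-Pitaevskii equation, coupled to the electrostatic potential $V$, reads
\begin{equation}
\frac{mv^2}{2}+g\rho+2eV-\frac{\hbar^2}{2m}\frac{\partial_s^2\sqrt\rho}{\sqrt\rho}+may=\mu ,
\label{eq:GP}
\end{equation}
where $s$ is the arc length and $g$ the contact coupling. The product $\rho v$ is constant along each arm. To first order in $a$ and at $J=0$, the solution is\cite{SM}
\begin{align}
\delta\phi&=\frac{4mR_{\rm s}^2a}{\hbar v}\,\frac{v^2}{u^2-v^2},\label{eq:ring}\\
u^2&=\frac{g\rho}{m}+\frac{4e^2\rho}{mC'}+\frac{\hbar^2}{4m^2R_{\rm s}^2}.\label{eq:u}
\end{align}
Here $C'=2\pi\varepsilon_0/[\ln(16R_{\rm s}/d)-2]$, and $mu^2$ measures the static stiffness of the condensate against compression.

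The first factor in Eq.~\eqref{eq:ring} is the phase of Ref.~\onlinecite{KNO}. It is recovered, up to an orientation sign, only for $u\ll v$, where the flow is supersonic and is not a minimum of Eq.~\eqref{eq:G}. The parameters of that work give $v=3\times10^{-5}$~m/s. Its own contact interaction gives $u\simeq400$~m/s, so the second factor is $6\times10^{-15}$ even without Coulomb forces. With them, it is $5\times10^{-30}$. The pair trajectories are indeed barely deflected, as was shown there. However, the action along a trajectory also contains the interaction energy, and a minute change of density makes this energy cancel the inertial potential $may$ up to a fraction $v^2/u^2$.

In summary, the phase of an accelerated SQUID is fixed by the mass that its current displaces. Electron inertia contributes at most $(2m_e|a|/\hbar)\sqrt{L\alpha}$, which settles the screening question for conventional and unconventional superconductors alike. Displaced atoms can supply a form factor up to $2eM\Delta Y/\hbar$, and the three-wire SQUID attains this value. Equation~\eqref{eq:rec} also suggests a test that needs no shaker: the acceleration response of any SQUID can be predicted by measuring how it deforms under a circulating current.

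\section*{Supplementary Material}
The derivations are completed below, together with an extension to vibrations and a discussion of the assumptions.

\begin{widetext}
\appendix

\subsection{Phase accumulation for the ring geometry}

Write $y=R_{\rm s}\sin\theta$, with the arms joined at $\theta=0$ and $\theta=\pi$. At $a=0$ and $J=0$, the density is uniform and neutralized by the lattice, and $v^2$ is the same in both arms. We look for a perturbation $\delta\rho\propto\sin\theta$. It vanishes at both nodes and conserves the number of pairs, and $\mu$ is unchanged by symmetry. At fixed current, $\delta v=-v\,\delta\rho/\rho$.

For a thin wire, the potential of this charge distribution is
\begin{equation}
V=\frac{2e\,\delta\rho}{4\pi\varepsilon_0}\int_0^{2\pi}\frac{R_{\rm s}\cos\theta'\,{\rm d}\theta'}{\sqrt{4R_{\rm s}^2\sin^2(\theta'/2)+d^2/4}}
\simeq\frac{2e\,\delta\rho}{2\pi\varepsilon_0}\left[\ln\frac{16R_{\rm s}}{d}-2\right]=\frac{2e\,\delta\rho}{C'} .
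\end{equation}
To evaluate the integral, we wrote $\cos\theta'=1-2\sin^2(\theta'/2)$. The two terms give $2\ln(16R_{\rm s}/d)$ and $-4$ for $d\ll R_{\rm s}$.

The first four terms of Eq.~\eqref{eq:GP} change by $-mv^2\delta\rho/\rho$, $g\,\delta\rho$, $4e^2\delta\rho/C'$ and $\hbar^2\delta\rho/(4mR_{\rm s}^2\rho)$, respectively. Hence
\begin{equation}
\frac{\delta\rho}{\rho}=-\frac{ay}{u^2-v^2},\qquad
\delta v=\frac{vay}{u^2-v^2},
\end{equation}
with $u$ given by Eq.~\eqref{eq:u}. The currents are unchanged, and so is the magnetic flux. Therefore
\begin{equation}
\delta\phi=\frac m\hbar\left(\int_+\delta v\,{\rm d}s-\int_-\delta v\,{\rm d}s\right)
=\frac{mva}{\hbar(u^2-v^2)}\,4R_{\rm s}^2 ,
\end{equation}
which is Eq.~\eqref{eq:ring}. If the stiffness is purely local, the same steps apply to any mirror-symmetric loop, with $4R_{\rm s}^2$ replaced by $\oint|y|\,{\rm d}s$. The rectangular formula of Ref.~\onlinecite{KNO} then acquires the same factor $v^2/(u^2-v^2)$.

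The numerical values use the parameters of Ref.~\onlinecite{KNO}: $R_{\rm s}=300~\mu$m, $d=10~\mu$m, $I=1~\mu$A, $\rho=nd\lambda=5\times10^{16}$~m$^{-1}$, and $g\rho=\hbar^2/2m\xi_0^2$ with $\xi_0=100$~nm. The three terms of Eq.~\eqref{eq:u} are $1.7\times10^5$, $2.1\times10^{20}$ and $9\times10^{-3}$~m$^2$/s$^2$. Note that $u$ is a static stiffness and not a signal velocity.

As a check, take a neutral fluid with local stiffness in two straight arms of length $\ell$ at $y=\pm w$, keeping $2e$ as a conversion factor between flow and current. At fixed $\mu$ and $a$, Eq.~\eqref{eq:GP} gives $v\,\delta v+u^2\delta\rho/\rho=0$, so $\delta(\rho v)=\rho(1-v^2/u^2)\,\delta v$. We obtain
\begin{equation}
L=\frac{2\ell m}{4e^2\rho}\frac{u^2}{u^2-v^2},\qquad
\chi=\frac{2\ell m\rho w^2}{u^2-v^2},\qquad
\partial_a\Phi=\frac{m}{2e}\frac{2\ell wv}{u^2-v^2}.
\end{equation}
Thus $(\partial_a\Phi)^2/L\chi=v^2/u^2$. The inequality \eqref{eq:stab} holds for subsonic flow and is saturated as $v\to u$, so its constant is sharp. For $v>u$, both $L$ and $\chi$ are negative.

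\subsection{Effect of the Coulomb energy on the polarizability}

By positive charge compressibility we mean that, at fixed currents, the free energy is the Coulomb energy plus a convex functional of the charge density. Equation~\eqref{eq:alpha} then follows from a classical argument. Let
\begin{equation}
\langle\sigma_1,\sigma_2\rangle=\iint\frac{\sigma_1({\bf r})\,\sigma_2({\bf r}')}{4\pi\varepsilon_0|{\bf r}-{\bf r}'|}\,{\rm d}^3r\,{\rm d}^3r' ,
\end{equation}
which is a positive definite scalar product. Let $\sigma_0$ be the surface charge $3\varepsilon_0\cos\vartheta$ on the sphere of radius $r_0$, with $\vartheta$ measured from the $y$-axis. Its potential inside the sphere equals $y$, so $\langle\sigma_0,\sigma_0\rangle=\alpha_0$. Any change $\delta\sigma$ of the charge inside the sphere has dipole moment $\delta P=\langle\sigma_0,\delta\sigma\rangle$. The Cauchy-Schwarz inequality gives $\delta P^2\le\alpha_0\langle\delta\sigma,\delta\sigma\rangle$.

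In linear response to a field $\delta E$, the product $\delta E\,\delta P$ equals the second variation of the free energy. By convexity, this is at least $\langle\delta\sigma,\delta\sigma\rangle$. Hence $\delta E\,\delta P\ge\delta P^2/\alpha_0$, which is Eq.~\eqref{eq:alpha}.

Equation~\eqref{eq:window} does not use convexity. Let $E_r$ be the mean radial field produced on the sphere by the charges inside it. Orthogonality of the multipoles gives
\begin{equation}
\oint E_r\cos\vartheta\,{\rm d}\Omega=\frac{4\pi}{3}\,\frac{2P}{\alpha_0}.
\end{equation}
The left side is at most $2\pi E_{\rm max}$ in absolute value, so $|P|\le3\alpha_0E_{\rm max}/4$. Along a stable branch, $\int\alpha\,{\rm d}E$ is the difference of two values of $P$, which proves Eq.~\eqref{eq:window}. Since $\alpha\ge0$, the fields at which $\alpha\ge\alpha_1$ occupy a total range of at most $3\alpha_0E_{\rm max}/2\alpha_1$. The window quoted in the main text corresponds to $\alpha_1=8\times10^9$~F\,m$^2$.

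\subsection{Phase accumulation for the three-wire geometry}

For thin parallel wires whose currents sum to zero, the magnetic energy is $W=-\Lambda\sum_{i<j}I_iI_j\ln(2r_{ij}/d)$, where $r_{ij}$ are the distances between the axes. With currents $I_+$, $I_-$ and $-I$, this reads
\begin{equation}
W=\Lambda\left[II_+\ln\frac{2(w-Y)}{d}+II_-\ln\frac{2(w+Y)}{d}-I_+I_-\ln\frac{4w}{d}\right].
\end{equation}
Kinetic inductance adds a term independent of $Y$, which we omit. At fixed currents, $G=\min_Y\mathcal G$ with $\mathcal G=-W+kY^2/2+MaY$. For $|J|<I/2$, the function $\mathcal G$ is strictly convex in $Y$ and diverges at $Y=\pm w$. There is thus a unique equilibrium, it is stable, and it satisfies Eq.~\eqref{eq:force}. The flux is
\begin{equation}
\Phi=\partial_JW=L_0J-\Lambda I\ln\frac{w+Y}{w-Y},\qquad L_0=2\Lambda\ln\frac{4w}{d}.
\label{eq:flux3}
\end{equation}

Equation~\eqref{eq:fM} can now be verified without reciprocity. For $k=0$ and $a=0$, we have $w\mp Y=2wI_\pm/I$, so
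\begin{equation}
\partial_Y^2\mathcal G=\frac{\Lambda I^4}{4w^2I_+I_-},\qquad
\partial_Y\Phi=-\frac{\Lambda I^3}{2wI_+I_-},\qquad
\partial_a\Phi=-M\,\frac{\partial_Y\Phi}{\partial_Y^2\mathcal G}=\frac{2Mw}{I}.
\end{equation}
For $k=0$ and $J=0$, the substitution $Y=-w\tanh(\eta/2)$ turns Eq.~\eqref{eq:force} into $\sinh\eta=2Mwa/\Lambda I^2$, and Eq.~\eqref{eq:flux3} into $\Phi=\Lambda I\eta$. The phase is then known to all orders in $a$:
\begin{equation}
\delta\phi=\frac{2e}{\hbar}\,\Lambda I\,{\rm arsinh}\frac{2Mwa}{\Lambda I^2}.
\end{equation}

For any $k$, linearization about $Y=0$ and $J=0$ gives
\begin{equation}
KY+\kappa J+Ma=0,\qquad \Phi=L_0J-\kappa Y,\qquad
K=k+\frac{\Lambda I^2}{w^2},\qquad \kappa=\frac{2\Lambda I}{w}.
\label{eq:lin}
\end{equation}
Hence $\partial_a\Phi=\kappa M/K$, which is Eq.~\eqref{eq:cross}. Also $L=L_0+\kappa^2/K$ and $\chi=M^2/K$. At $I=I_*$, we have $\kappa^2/K=2\Lambda$, so $(\partial_a\Phi)^2/L\chi=1/[1+\ln(4w/d)]$. This ratio is 0.25 for $w=5d$.

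\subsection{Response to oscillatory motion}

Vibrations evade Eq.~\eqref{eq:el} only by resonant accumulation, which can itself be bounded. Let the circuit, including any junctions in the zero-voltage state and their shunts, be in equilibrium for $t\le0$, with $a(0)=0$. Denote by $(A,B)$ the canonical correlation of the fluctuations of two observables, and set $\beta=1/\kT$. This correlation is a scalar product that is invariant under time evolution,\cite{Kubo} and $\beta(\Phi,\Phi)=L$, $\beta(P,P)=\alpha$. Kubo's formula for the field $E(t)=m_ea(t)/e$ reads
\begin{equation}
\delta\Phi(t)=\beta(\Phi,P)\,E(t)-\int_0^t\beta\big(\Phi(t-t'),P\big)\,\dot E(t')\,{\rm d}t' .
\end{equation}
By the Cauchy-Schwarz inequality, $|\beta(\Phi(t),P)|\le\sqrt{L\alpha}$ at all times. Therefore, in linear response and for any waveform,
\begin{equation}
|\delta\phi_{\rm el}(t)|\le\frac{2m_e}{\hbar}\sqrt{L\alpha}\left(|a(t)|+\int_0^t|\dot a|\,{\rm d}t'\right).
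\end{equation}
For $N$ cycles of a sinusoid of amplitude $a_0$, the bracket is at most $(4N+1)a_0$. With $L=1$~nH and $\alpha\le\alpha_0$, reaching the response of Ref.~\onlinecite{KNO} would take at least $2\times10^{12}$ cycles.

\subsection{Sensitivity to acceleration}

We first prove Eq.~\eqref{eq:floor}. The shunted junctions, of capacitance $C$ and critical current $I_{\rm c}$, obey
\begin{equation}
\frac{\hbar C}{2e}\ddot\gamma_\pm+\frac{\hbar}{2eR}\dot\gamma_\pm+I_{\rm c}\sin\gamma_\pm=\frac I2\pm J+\nu_\pm ,
\end{equation}
where $\nu_\pm$ are independent Gaussian noises with $\langle\nu_\pm(t)\nu_\pm(t')\rangle=(2\kT/R)\,\delta(t-t')$. Fluxoid quantization makes $J$ a function of $\gamma_+-\gamma_-$ and $a$, with $\partial_aJ=-\partial_a\Phi/L$. Equation~\eqref{eq:stab} then gives $(\partial_aJ)^2\le\chi/L$. If $\chi/L$ varies along the trajectory, its largest value is to be used.

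The voltage cannot carry more information than a complete record of $\gamma_\pm(t)$. In that record, $a$ appears only through $J+\nu$. The noise $\nu=(\nu_+-\nu_-)/2$ is independent of $\nu_++\nu_-$ and has correlator $(\kT/R)\,\delta(t-t')$. For a given initial state, the Gaussian likelihood of a record of duration $\tau$ has Fisher information
\begin{equation}
\mathcal I=\frac{R}{\kT}\int_0^\tau\langle(\partial_aJ)^2\rangle\,{\rm d}t\le\frac{R\chi\tau}{\kT L}.
\end{equation}
An unbiased estimate with white noise $S_a$ has variance $S_a/2\tau$ at long times. The Cram\'er-Rao inequality $S_a/2\tau\ge1/\mathcal I$ gives Eq.~\eqref{eq:floor}. The value in Table~\ref{tab} follows from $\chi\le(m_e/e)^2\alpha_0=3.6\times10^{-39}$~kg\,s$^2$.

We now estimate the noise of the three-wire SQUID. The mass cannot follow the Josephson oscillations, so the junctions see an ordinary loop of inductance $L_0$ with applied flux $\Phi_{\rm s}=-\kappa Y$. About the working point, the time-averaged circulating current is $J=J_\Phi\Phi_{\rm s}+J_{\rm N}$, and the output is $\Phi_{\rm s}+\Phi_{\rm N}$. Here $J_{\rm N}$ and $\Phi_{\rm N}$ are the SQUID noises. Adding a thermal force $F_{\rm N}$ to Eq.~\eqref{eq:lin} and solving for the output, we obtain the equivalent acceleration noise $a_{\rm N}$ below resonance:
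\begin{equation}
Ma_{\rm N}=-F_{\rm N}+\kappa J_{\rm N}+\frac{K-\kappa^2J_\Phi}{\kappa}\,\Phi_{\rm N}.
\end{equation}
For viscous damping and $\omega_m=\sqrt{K/M}$, and for any correlation between $J_{\rm N}$ and $\Phi_{\rm N}$, this gives
\begin{equation}
S_a\le\frac{4\kT\omega_m}{MQ}+\frac1{M^2}\left(\kappa S_J^{1/2}+\frac{K+\kappa^2|J_\Phi|}{\kappa}\,S_\Phi^{1/2}\right)^2 .
\label{eq:budget}
\end{equation}

Let $\Phi_0$ be the flux quantum. For an optimally biased SQUID with $2L_0I_{\rm c}/\Phi_0=1$ and $2\pi\kT/I_{\rm c}\Phi_0=0.05$, the published noise values are $S_\Phi\simeq16\kT L_0^2/R$ and $S_J\simeq11\kT/R$.\cite{Tesche} Our dimensions give $L_0=1.02$~nH, so $I_{\rm c}=1~\mu$A meets both conditions at 1.2~K. We further assume $|J_\Phi|\le1/L_0$.

We have $\kappa=8.5\times10^{-6}$~Wb/m, $K=0.21$~N/m and $\omega_m=14.6$~s$^{-1}$. The correction $\kappa^2|J_\Phi|\le0.07$~N/m leaves the static stiffness positive. The two terms in the bracket of Eq.~\eqref{eq:budget} contribute $0.8\times10^{-13}$ and at most $3.9\times10^{-13}~\sens$. The Brownian term contributes $9.8\times10^{-10}\,Q^{-1/2}~\sens$. These are the figures used in the main text.

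\subsection{Discussion of the assumptions}

\subsubsection{Influence of the lattice}
The field induced by lattice compression\cite{Dessler,Herring} belongs to $\delta\phi_{\rm at}$ and is included in Eqs.~\eqref{eq:rec}--\eqref{eq:stab}. For a harmonic structure, $\chi=\sum_nM_n/\omega_n^2$, where the modal masses satisfy $\sum_nM_n\le M$. Hence $\chi\le M/\omega_1^2$, with $\omega_1$ the lowest eigenfrequency. By Eq.~\eqref{eq:stab}, the response of Ref.~\onlinecite{KNO} at $L=1$~nH requires $M/\omega_1^2\ge2.7\times10^{-13}$~kg\,s$^2$. A bare wire loop of 10~$\mu$g would need a resonance below about 30~Hz.

\subsubsection{Small currents and isolated islands}
Without an applied field or trapped flux, time reversal gives $G(-I,-J,a)=G(I,J,a)$. At $J=0$, the phase is therefore odd in $I$, and it vanishes linearly if the zero-current state is stable. A $1/I$ law can hold only above a crossover, as in Eq.~\eqref{eq:cross}. Disconnected superconductors accumulate a phase that grows with time.\cite{Fischer,Sheng} They have no finite loop inductance and are outside Eq.~\eqref{eq:el}, although Eq.~\eqref{eq:split} still applies to them.

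\subsubsection{Neglected effects}
We omit rotation and relativistic corrections.\cite{Anandan} The latter change the inductances by a relative amount of order $ar_0/c^2$, with $c$ the speed of light. They can exceed the screened phase \eqref{eq:ring}, but at these currents they are far below the bound \eqref{eq:el}.

The three-wire estimate neglects end effects and corrections of order $d^2/w^2$. It assumes a magnetic shield, a flexure that is stiff out of plane, and noiseless feeds balanced to better than $I_{\rm c}$, for example through large superconducting chokes. The field at the central wire is 50~mT, below the lower critical field of niobium. Drift, $1/f$ noise and structural damping are not included.

\end{widetext}

\end{document}
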